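\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\def\ge{\geqslant}
\def\le{\leqslant}
\newcommand{\kk}{\mathbf k}
\newcommand{\BN}{\mathbb N}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BK}{\mathbb K}
\newcommand{\CB}{\mathcal B}
\newcommand{\CR}{\mathcal R}
\newcommand{\fkG}{\mathfrak G}
\newcommand{\B}{\mathbf B}
\newcommand{\bi}{\mathbf i}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\mr}{\mathfrak{mr}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Flag manifolds over semifields: a short proof]
{A short proof of the cell decomposition of flag manifolds over semifields}
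\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao and He attached a flag manifold to every semifield and every
symmetrizable Kac--Moody root datum. They proved that it is a disjoint union
of cells and that Lusztig's monoid acts on it, compatibly with base change.
We give a short proof of their theorem, based on identities in $SL_2$ and
one passage to the limit. The only positivity result we use is that the
Chevalley generators have nonnegative matrices in the canonical basis. The
Deodhar decomposition, the Chamber Ansatz, and the canonical bases of
Demazure modules and tensor products are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Total positivity in flag manifolds}
Let $G$ be a split reductive group over $\BR$. Lusztig \cite{Lu94} introduced
a submonoid $G_{\ge0}$ of $G$ and a closed $G_{\ge 0}$-stable subset
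$\CB_{\ge0}$ of the flag manifold. In the simply laced case he showed that
$\CB_{\ge0}$ is cut out by the nonnegativity of the coordinates in a
canonical basis. Rietsch \cite{Ri} proved that $\CB_{\ge0}$ meets each open
Richardson variety in a cell, and Marsh and Rietsch \cite{MR} found explicit
coordinates on these cells. Their arguments depend on the topology of $\BR$.

\subsection{From real numbers to semifields}\label{sec:def}
The formulas of this theory involve no subtraction, so they make sense over
any semifield $K$. Lusztig defined a monoid $\fkG(K)$ in \cite{Lu18,Lu19},
and in \cite{Lu20} he constructed a flag manifold on which it acts, for the
tropical semifield in finite type. The general case was settled by Bao and He
\cite{BH}, whose result underlies later work on Kac--Moody total positivity
such as \cite{BH24,HX}.

We recall their definition; details are in Sections \ref{sec:2} and
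\ref{sec:4}. A symmetrizable root datum is obtained by folding a symmetric
one along an automorphism $\sigma$. Take a highest weight module of the
symmetric datum whose highest weight $\lambda$ is regular dominant and fixed
by $\sigma$. Its canonical basis gives a projective space ${}^\lambda P(K)$
for every $K$. If a semifield $K'$ lies in a field, each flag whose
coordinates are in $K'\cup\{0\}$ gives a point of ${}^\lambda P(K')$. The
images of these points under all homomorphisms $K'\to K$ form a subset
${}^\lambda P^\bullet(K)$ of ${}^\lambda P(K)$, and
\[
\CB(K)={}^\lambda P^\bullet(K)^\sigma .
\]
For $v\le w$ in the Weyl group $W$, the piece $\CB_{v,w}(K)$ consists of the
points whose highest and lowest nonzero coordinates are those of the extremal
vectors of weights $v\lambda$ and $w\lambda$.

\subsection{Main result}
We give a new proof of the following theorem, which is
\cite[Theorems 1.1 and 4.8]{BH}.

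\begin{theorem}[Bao--He]\label{thm:main}
Fix a symmetrizable Kac--Moody root datum, and let $K$ be any semifield.
\begin{enumerate}
\item Up to canonical bijection, $\CB(K)$ and its subsets $\CB_{v,w}(K)$ do
not depend on $\lambda$.
\item We have $\CB(K)=\bigsqcup_{v\le w}\CB_{v,w}(K)$. For each reduced word
of $w$, the Marsh--Rietsch map is a bijection
$K^{\ell(w)-\ell(v)}\to\CB_{v,w}(K)$.
\item The action of $\fkG(K)$ on ${}^\lambda P(K)$ preserves $\CB(K)$, and
the action on $\CB(K)$ does not depend on $\lambda$.
\item A homomorphism $K_1\to K_2$ induces a map $\CB(K_1)\to\CB(K_2)$ that
respects the pieces, the Marsh--Rietsch maps and the monoid actions.
\end{enumerate}
\end{theorem}

\subsection{The strategy}
The difficulty is to recover the Marsh--Rietsch parameters of a flag from its
coordinates without subtracting. The proof in \cite{BH}, the only one we know
in this generality, does so by a formula. It extends the parametrization of
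all Deodhar components and the generalized Chamber Ansatz of \cite{MR} to
Kac--Moody groups. It then identifies the chamber minors with subtraction-free
functions of the coordinates, using Kashiwara's maps between Demazure modules
and the positivity of canonical bases in tensor products. We use none of these
tools and never compute the parameters. There are three steps.

First let $K$ lie in a field. An induction with $SL_2$ identities shows that
if a product $x\cdot B$ lies in a positive cell of $U^-\cdot B^+$, where $x$
and $B$ are in suitable Bruhat cells, then $x$ and $B$ are both positive
(Proposition~\ref{prop:split}). This reduces everything to flags $y\cdot B^+$
with $y\in U^-$.

Next, if $y\cdot B^+$ has nonnegative coordinates, then the transpose of $y$
preserves the positive cells of $U^-\cdot B^+$. We let a point of such a cell
tend to $\dot w\cdot B^+$ and apply Proposition~\ref{prop:split} again. This
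shows that $y$ is positive (Proposition~\ref{prop:big}), and the theorem for
semifields in a field follows.

Finally we apply this case to the semifield \emph{generated by the coordinates
of the generic point of a cell}. That semifield must contain the parameters.
So a subtraction-free inverse exists, and it is valid over every semifield
(Proposition~\ref{prop:sym}).

Several ideas come from earlier work. Moving a Richardson cell into
$U^-\cdot B^+$ by a positive unipotent element is due to Rietsch. Her
\cite[Lemma 6]{Ri} is the real, finite type prototype of
Proposition~\ref{prop:split}, proved there with canonical bases and
connectedness; see also \cite[Proposition 4.1]{Ye}. The passage from $y$ to
its transpose applied to $\dot w\cdot B^+$ is a form of the twist of
\cite{BFZ,BZ}. The limit argument is an algebraic version of Lusztig's proof
that $U^-_{\ge0}$ is closed \cite[4.2]{Lu94}. Lifting to a free semifield
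comes from \cite{BFZ}, and it is used together with folding in \cite{BH}.
Lemmas \ref{lem:g} and \ref{lem:poly} are known (see
\cite[\S5, \S11]{MR} and \cite[\S3]{Lu20}), and we include proofs.

\section{Kac--Moody groups, monoids and canonical bases}\label{sec:2}

\subsection{The group}
Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix. As
in \cite{BH}, we take the simply connected root datum, with simple roots
$\alpha_i$, coroots $\alpha_i^\vee$ and Weyl group $W$. For a field $\kk$ of
characteristic $0$, let $G=G(\kk)$ be the minimal Kac--Moody group, with
pinning $(T,B^\pm,x_i,y_i)$. The subgroups $U^\pm\subset B^\pm$ are generated
by the real root subgroups $U_\alpha$. Put $\dot s_i=y_i(1)x_i(-1)y_i(1)$, and
define $\dot w$ using any reduced word.\footnote{This is the sign convention
of \cite{MR,Lu20}. The formula printed in \cite[\S2.2]{BH} gives
$\dot s_i^{-1}$, but the arguments there use \eqref{eq:s}, which requires the
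present sign.} Let $\tau$ be the anti-involution of $G$ that fixes $T$
pointwise and exchanges $x_i(a)$ and $y_i(a)$. Then $\tau(\dot w)=\dot w^{-1}$.
We write $g\cdot B^+$ for the points of $\CB(\kk)=G/B^+$, and set
\[
\CR_{v,w}=B^-\dot v\cdot B^+\cap B^+\dot w\cdot B^+ .
\]
We use the following standard facts; see \cite{Ti}, \cite[Chapter 7]{Mar} and
\cite[Chapter 8]{AB}.

\begin{itemize}
\item[(G1)] We have $B^+\cap B^-=T$ and
$\CB(\kk)=\bigsqcup_{v\le w}\CR_{v,w}$. A product of elements of
$B^+\dot s_{i_1}B^+,\dots,B^+\dot s_{i_n}B^+$ lies in a Bruhat cell of length
at most $n$. If the word is reduced, this is the cell of
$s_{i_1}\cdots s_{i_n}$.
\item[(G2)] We have
$B^-\dot v\cdot B^+=(U^-\cap\dot vU^-\dot v^{-1})\dot v\cdot B^+$. The group
$U^+\cap\dot v^{-1}U^-\dot v$ is generated by the $U_\alpha$ with $\alpha>0$
and $v\alpha<0$.
\item[(G3)] The group $U^\pm_{(i)}=U^\pm\cap\dot s_iU^\pm\dot s_i^{-1}$
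contains $U_{\pm\alpha}$ for every positive real root $\alpha\ne\alpha_i$. It
is normalized by $x_i(\kk)$ and $y_i(\kk)$, and
$U^-=U^-_{(i)}\rtimes y_i(\kk)$.
\end{itemize}

For $i\ne j$, the groups $x_i(\kk)$ and $y_j(\kk)$ commute. Multiplying
$2\times2$ matrices gives, for $c=1+aa'\ne0$,
\begin{align}
x_i(a)y_i(a')&=y_i(a'/c)\,\alpha_i^\vee(c)\,x_i(a/c),\label{eq:xy}\\
y_i(a')x_i(a)&=x_i(a/c)\,\alpha_i^\vee(c^{-1})\,y_i(a'/c),\label{eq:yx}
\end{align}
and, for $a\neq0$,
\begin{equation}\label{eq:y}
y_i(a)=x_i(a^{-1})\,\dot s_i\,\alpha_i^\vee(a)\,x_i(a^{-1}).
\end{equation}

\subsection{Semifields and the monoid $\fkG(K)$}\label{sec:semi}
A \emph{semifield} is a multiplicative abelian group $K$ with an associative
and commutative addition over which multiplication distributes. We adjoin a
zero element to obtain $K^!$. When we write $K\subset\kk$, we mean that $K$ is
a subgroup of $\kk^\times$ closed under addition; then $K^!=K\cup\{0\}$.

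Let $\BK_d\subset\BQ(t_1,\dots,t_d)$ be the semifield of quotients of nonzero
polynomials with coefficients in $\BN$. For any $K$ and any $a\in K^d$,
substituting $a$ for $t=(t_1,\dots,t_d)$ defines a homomorphism
\[
\ev_a:\BK_d\longrightarrow K .
\]
Indeed, an equality $f/g=f'/g'$ is an identity $fg'=f'g$ in
$\BN[t_1,\dots,t_d]$, and this remains true in $K$
(cf.\ \cite[Lemma 2.1.6]{BFZ}).

The monoid $\fkG(K)$ has generators $i^a$, $(-i)^a$, $\underline i^a$ for
$i\in I$ and $a\in K$, and the relations listed in \cite[2.10]{Lu19}. Only two
features of these relations matter here. Each is obtained by applying some
$\ev_a$ to a relation over $\BK_d$. And for $K\subset\kk$, each becomes an
identity in $G$ when the generators are replaced by $x_i(a)$, $y_i(a)$,
$\alpha_i^\vee(a)$.

\subsection{Canonical bases}\label{sec:can}
From here until the end of \S\ref{sec:sym}, we assume that $A$ is symmetric.

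Let $\lambda$ be a regular dominant weight, and let $V$ be the irreducible
$G$-module over $\kk$ with highest weight $\lambda$ and highest weight vector
$\eta$. Thus $x_i(a)$ and $y_i(a)$ act by $\sum_m a^mE_i^{(m)}$ and
$\sum_ma^mF_i^{(m)}$. By $SL_2$ theory, if $\xi$ has weight $m$ for
$\alpha_i^\vee$, then
\begin{equation}\label{eq:s}
E_i\xi=0\quad\Longrightarrow\quad\dot s_i\xi=F_i^{(m)}\xi .
\end{equation}
The map $\pi_\lambda:g\cdot B^+\mapsto[g\eta]$ is injective, because the
stabilizer of the line $[\eta]$ is a parabolic subgroup containing no
$\dot s_i$. We grade $V$ by \emph{depth}: $\eta$ has depth $0$, and each $F_i$
raises the depth by one. An element of $U^-$ (resp.\ $U^+$) changes a
homogeneous vector only by terms of greater (resp.\ smaller) depth.

Let $\B$ be the canonical basis of $V$, specialized at quantum parameter $1$.
It consists of homogeneous weight vectors. It contains $\eta$, the vectors
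$F_i\eta$, and the extremal vectors $\eta_{w\lambda}=\dot w\eta$
\cite[28.1.4]{Lu93}. We write $\xi=\sum_{b\in\B}\xi_b\,b$. The one deep result
that we use is the following theorem of Lusztig.

\begin{itemize}
\item[(P)] The matrices of $E_i^{(m)}$ and $F_i^{(m)}$ in the basis $\B$ have
entries in $\BN$.
\end{itemize}

This is \cite[Theorem 22.1.7]{Lu93}. For its validity for all symmetric $A$,
see \cite[\S5]{Lu18} and \cite[\S4.1]{BH}.

We also note that for $y\in U^-$,
\begin{equation}\label{eq:char}
y\in U^-_{(i)}\,y_i(a),\qquad\text{where } a=(y\eta)_{F_i\eta}.
\end{equation}
Indeed, $y\mapsto(y\eta)_{F_i\eta}$ and the projection given by (G3) are
homomorphisms $U^-\to\kk$ that agree on every real root subgroup.

\subsection{Marsh--Rietsch products}\label{sec:mr}
Let $\bw=(i_1,\dots,i_n)$ be a reduced word for $w$. Given $v\in W$, define
\begin{equation}\label{eq:rule}
v_{(n)}=v,\qquad v_{(k-1)}=\min\{v_{(k)},\,v_{(k)}s_{i_k}\}.
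\end{equation}
Then $v_{(0)}=1$ if and only if $v\le w$. In that case the sequence
$\bv_+=(v_{(k)})$ is the \emph{positive subexpression} for $v$, that is, the
unique subexpression with $v_{(k-1)}<v_{(k-1)}s_{i_k}$ for all $k$
\cite[Lemma 3.5]{MR}. We call the $k$-th letter \emph{used} if
$v_{(k)}\ne v_{(k-1)}$, and \emph{skipped} otherwise. The used letters form a
reduced word $\bv$ for $v$, and $d=\ell(w)-\ell(v)$ letters are skipped.

Deleting the first letter leaves a positive subexpression of
$(i_2,\dots,i_n)$. This is clear if that letter is skipped. If it is used,
then for $k\ge2$ we have
$\ell(s_{i_1}v_{(k-1)}s_{i_k})\ge\ell(v_{(k-1)})>\ell(s_{i_1}v_{(k-1)})$.

Let $a\in(\kk^\times)^d$, with entries $a_k$ indexed by the skipped letters.
Put
\[
g(a)=g_1\cdots g_n,\qquad
g_k=\begin{cases}\dot s_{i_k}&\text{if the $k$-th letter is used,}\\
y_{i_k}(a_k)&\text{if it is skipped.}\end{cases}
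\]

\begin{lemma}\label{lem:g}
\begin{enumerate}
\item We have $g(a)\in U^-\dot v\cap B^+\dot wB^+$, and the map
$a\mapsto g(a)\cdot B^+$ is injective.
\item Suppose that the first letter $i=i_1$ is used, and let
$g'=g_2\cdots g_n$. Then $g'^{-1}x_i(c)g'\in U^+$ for all $c\in\kk$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $v_{(k-1)}\alpha_{i_k}>0$, induction gives
$g_1\cdots g_k\in U^-\dot v_{(k)}$. By \eqref{eq:y} and (G1),
$g(a)\in B^+\dot wB^+$. Suppose that $a$ and $a'$ give the same flag and first
differ at the $k$-th letter. Then
$y_{i_k}(a_k-a'_k)g_{k+1}\cdots g_n\cdot B^+$ lies in Bruhat cells of both
lengths $n-k+1$ and $n-k$, which is impossible.

(2) Let $u_k=(g_1\cdots g_k)^{-1}y_i(-c)(g_1\cdots g_k)$. Then
$u_1=x_i(c)\in U^+$. Suppose that $u_{k-1}\in U^+$. As
$g_1\cdots g_{k-1}\in U^-\dot v_{(k-1)}$, we have
\[
u_{k-1}\in U^+\cap\dot v_{(k-1)}^{-1}U^-\dot v_{(k-1)}\subset U^+_{(i_k)} .
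\]
The inclusion follows from (G2), (G3) and $v_{(k-1)}\alpha_{i_k}>0$. Since
$g_k$ normalizes $U^+_{(i_k)}$, we get $u_k\in U^+$. Finally,
$u_n=g'^{-1}x_i(c)g'$.
\end{proof}

\begin{lemma}\label{lem:poly}
There are polynomials $f_b\in\BN[t_1,\dots,t_d]$, almost all zero and
independent of $\kk$, such that $g(a)\eta=\sum_{b\in\B}f_b(a)\,b$. Among the
$b$ with $f_b\ne0$, the only one of least depth is $\eta_{v\lambda}$ and the
only one of greatest depth is $\eta_{w\lambda}$. Moreover
$f_{\eta_{v\lambda}}=1$.
\end{lemma}

\begin{proof}
It suffices to treat $a=t$ over $\BQ(t_1,\dots,t_d)$. By induction on $n$, the
coordinates of $\xi=g_2\cdots g_n\eta$ lie in $\BN[t_1,\dots,t_d]$. If the
first letter is skipped, the same holds for $g_1\xi$ by (P). If it is used,
then $E_{i_1}\xi=0$ by Lemma~\ref{lem:g}(2). We then apply \eqref{eq:s} and
(P) to each weight component of $\xi$. The other assertions follow from
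Lemma~\ref{lem:g}(1).
\end{proof}

\section{Semifields contained in a field}\label{sec:3}

Throughout this section $K\subset\kk$. Let ${}^\lambda\CB(K)\subset\CB(\kk)$
be the set of flags $B$ such that the line $\pi_\lambda(B)$ is spanned by a
vector with coordinates in $K^!$. Any vector on such a line with one
coordinate equal to $1$ has all its coordinates in $K^!$. Let $T(K)$ be the
group generated by the $\alpha_i^\vee(K)$. By (P), the set ${}^\lambda\CB(K)$
is stable under $x_i(K)$, $y_i(K)$ and $T(K)$.

With the notation of \S\ref{sec:mr}, put
\[
\CR_{\bv_+,\bw}(K)=\{g(a)\cdot B^+\mid a\in K^d\}\subset\CR_{v,w}.
\]
This set is stable under $T(K)$, since $T(K)$ normalizes each $y_i(K)$ and is
normalized by each $\dot s_i$. For a word $\bi=(i_1,\dots,i_n)$, put
\[
U^-_\bi(K)=y_{i_1}(K)\cdots y_{i_n}(K),\qquad
U^+_\bi(K)=\tau(U^-_\bi(K))=x_{i_n}(K)\cdots x_{i_1}(K).
\]
If $\bv$ is a reduced word for $v$, then $U^-_\bv(K)\subset B^+\dot vB^+$ by
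Lemma~\ref{lem:g}(1). Hence $U^+_\bv(K)\subset U^+\cap B^-\dot v^{-1}B^-$.

\subsection{Splitting a positive flag}

\begin{lemma}\label{lem:cancel}
Let $v\in W$. The map $(x,B)\mapsto x\cdot B$ is injective on
\[
(U^+\cap B^-\dot v^{-1}B^-)\times(B^-\dot v\cdot B^+),
\]
and its image is contained in $U^-\cdot B^+$.
\end{lemma}

\begin{proof}
Write $x=q\dot v^{-1}q'$ with $q,q'\in B^-$. By (G2),
$q'\cdot B=u\dot v\cdot B^+$ for some $u\in U^-\cap\dot vU^-\dot v^{-1}$. The
element $q''=q\dot v^{-1}u\dot v$ lies in $B^-$ and satisfies
\[
x\cdot B=q''\cdot B^+,\qquad xB^-=q''\dot v^{-1}B^- .
\]
So $x\cdot B\in U^-\cdot B^+$. Since $B^+\cap B^-=T$, the flag $x\cdot B$
determines $q''T$, hence $xB^-$. Since $U^+\cap B^-=\{1\}$, it determines $x$,
and therefore $B$.
\end{proof}

\begin{prop}\label{prop:split}
Let $v\le w$, and let $\bw$, $\bv$ be as in \S\ref{sec:mr}. Let
$x\in U^+\cap B^-\dot v^{-1}B^-$ and $B\in B^-\dot v\cdot B^+$. If
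$x\cdot B\in U^-_\bw(K)\cdot B^+$, then $x\in U^+_\bv(K)$ and
$B\in\CR_{\bv_+,\bw}(K)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cancel}, it is enough to show that

\smallskip
(a) $U^-_\bw(K)\cdot B^+\subset U^+_\bv(K)\cdot\CR_{\bv_+,\bw}(K)$.
\smallskip

We use induction on the length of $\bw$, the empty word being trivial. Write
$\bw=(i,\bw')$. Let $\bv'$ be the word of used letters in $\bw'$, and let
$\CR'=\CR_{\bv'_+,\bw'}(K)$. Repeated use of \eqref{eq:yx} gives
$y_i(K)U^+_{\bv'}(K)\subset U^+_{\bv'}(K)y_i(K)T(K)$. By the induction
hypothesis,
\[
U^-_\bw(K)\cdot B^+\subset y_i(K)U^+_{\bv'}(K)\cdot\CR'
\subset U^+_{\bv'}(K)y_i(K)\cdot\CR' .
\]

If the first letter is skipped, then $\bv=\bv'$ and
$y_i(K)\cdot\CR'=\CR_{\bv_+,\bw}(K)$, which proves (a).

If it is used, then $x_i(\kk)$ fixes every point of $\CR'$ by
Lemma~\ref{lem:g}(2). So \eqref{eq:y} gives
\[
y_i(K)\cdot\CR'\subset x_i(K)\dot s_i\cdot\CR'
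=x_i(K)\cdot\CR_{\bv_+,\bw}(K).
\]
Since $U^+_{\bv'}(K)x_i(K)=U^+_\bv(K)$, this proves (a).
\end{proof}

\subsection{The big cell}

\begin{prop}\label{prop:big}
Let $y\in U^-\cap B^+\dot wB^+$, and let $\bw=(i_1,\dots,i_n)$ be a reduced
word for $w$. If $y\cdot B^+\in{}^\lambda\CB(K)$, then $y\in U^-_\bw(K)$.
\end{prop}

\begin{proof}
Let $t$ be a single indeterminate. Let $K'\subset\kk(t)$ be the set of
quotients of polynomials whose leading coefficients lie in $K$. Leading terms
cannot cancel, so $K'$ is a semifield containing $K$ and $t$, and the degree
of a sum in $K'$ is the maximum of the degrees. An element of $K'$ of degree
at most $0$ has a value at $t=\infty$, and this value lies in $K^!$.

We first show that, in $G(\kk(t))$,

\smallskip
(a) $U^+_\bi(K')\,y\subset U^-\,T(K')\,U^+_\bi(K')$ for every word $\bi$.
\smallskip

This is clear for the empty word. Suppose that $xy=y'hx'$, with
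$x,x'\in U^+_\bi(K')$, $y'\in U^-$ and $h\in T(K')$. Then
$y'\cdot B^+=xy\cdot B^+$ lies in ${}^\lambda\CB(K')$, and $(y'\eta)_\eta=1$.
Let $j\in I$. By \eqref{eq:char}, $y'\in U^-_{(j)}y_j(a')$ with
$a'\in (K')^!$. For $a\in K'$ we have $c=1+aa'\in K'$, so (G3) and
\eqref{eq:xy} give
\[
x_j(a)xy\in U^-\alpha_j^\vee(c)\,x_j(a/c)\,hx'\subset U^-\,T(K')\,x_j(K')\,x'.
\]
This proves (a) by induction.

Now let $z=\tau(y)\in U^+\cap B^-\dot w^{-1}B^-$. We show that

\smallskip
(b) $z\dot w\cdot B^+\in U^-_\bw(K)\cdot B^+$.
\smallskip

Applying $\tau$ to (a), we find $c_1,\dots,c_n\in K'$ such that
\[
z\,y_{i_1}(t)\cdots y_{i_n}(t)\cdot B^+
=y_{i_1}(c_1)\cdots y_{i_n}(c_n)\cdot B^+ .
\]
The vector $\xi=y_{i_1}(t)\cdots y_{i_n}(t)\eta$ is a polynomial in $t$, in
which the coefficient of $t^m$ has depth $m$. By Lemma~\ref{lem:poly}, its
leading coefficient is a nonzero multiple of $\dot w\eta$. By
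Lemma~\ref{lem:cancel}, $z\dot w\cdot B^+\in U^-\cdot B^+$, so
$(z\dot w\eta)_\eta\ne0$. Hence the vector
\[
y_{i_1}(c_1)\cdots y_{i_n}(c_n)\eta=z\xi/(z\xi)_\eta
\]
is regular at $t=\infty$, and its value there spans the line $[z\dot w\eta]$.
Its coordinate at $F_i\eta$ is the sum of the $c_k$ with $i_k=i$. So every
$c_k$ has degree at most $0$, and $c_k(\infty)\in K^!$. Setting $t=\infty$ and
using the injectivity of $\pi_\lambda$, we obtain
\[
z\dot w\cdot B^+=y_{i_1}(c_1(\infty))\cdots y_{i_n}(c_n(\infty))\cdot B^+ .
\]
The left side lies in a Bruhat cell of length $n$. By (G1), no $c_k(\infty)$
is zero. This proves (b).

By (b) and Proposition~\ref{prop:split} with $v=w$, we have $z\in U^+_\bw(K)$.
Hence $y\in U^-_\bw(K)$.
\end{proof}

\subsection{The cells}

\begin{theorem}\label{thm:field}
For all $v\le w$ and every reduced word $\bw$ for $w$,
\[
{}^\lambda\CB(K)\cap\CR_{v,w}=\CR_{\bv_+,\bw}(K).
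\]
\end{theorem}

\begin{proof}
The right side is contained in the left by Lemma~\ref{lem:poly}. Conversely,
let $B\in{}^\lambda\CB(K)\cap\CR_{v,w}$, and choose any $x\in U^+_\bv(K)$. The
flag $x\cdot B$ lies in ${}^\lambda\CB(K)$ and in $B^+\dot w\cdot B^+$. By
Lemma~\ref{lem:cancel}, it equals $y\cdot B^+$ for some $y\in U^-$.
Proposition~\ref{prop:big} gives $y\in U^-_\bw(K)$, and then
Proposition~\ref{prop:split} gives $B\in\CR_{\bv_+,\bw}(K)$.
\end{proof}

\section{Arbitrary semifields}\label{sec:4}

\subsection{The sets ${}^\lambda P(K)$ and ${}^\lambda P^\bullet(K)$}
\label{sec:P}
Let $K$ be any semifield. Consider the formal sums $\sum_{b\in\B}\xi_b\,b$
with $\xi_b\in K^!$ whose support $\{b\mid\xi_b\in K\}$ is finite and
nonempty. Let ${}^\lambda P(K)$ be the set of these sums modulo scaling by
$K$. A homomorphism $r:K_1\to K_2$ induces a map
$r:{}^\lambda P(K_1)\to{}^\lambda P(K_2)$ that preserves supports.

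By (P), the matrices of $x_i(a)$, $y_i(a)$ and $\alpha_i^\vee(a)$ make sense
for $a\in K$, and their diagonal entries lie in $K$. They satisfy the
relations of $\fkG(K)$. Indeed, this holds for $\BK_d$, which lies in a field,
and the general case follows on applying $\ev_a$. So $\fkG(K)$ acts on
${}^\lambda P(K)$, compatibly with base change
(cf.\ \cite[1.5, 1.6]{Lu20}).

If $K'$ lies in a field, we may regard $\pi_\lambda({}^\lambda\CB(K'))$ as a
subset of ${}^\lambda P(K')$. Following \cite[\S4.3]{BH}, define
\[
{}^\lambda P^\bullet(K)=\bigcup_{r:K'\to K}
r\bigl(\pi_\lambda({}^\lambda\CB(K'))\bigr),
\]
where $K'$ runs over the semifields contained in a field. Let
${}^\lambda P^\bullet_{v,w}(K)$ consist of the points of
${}^\lambda P^\bullet(K)$ whose support has $\eta_{v\lambda}$ as its only
element of least depth and $\eta_{w\lambda}$ as its only element of greatest
depth. These sets are pairwise disjoint.

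The polynomials of Lemma~\ref{lem:poly} define the \emph{Marsh--Rietsch map}
\[
{}^\lambda\mr_{\bv_+,\bw}:K^d\longrightarrow{}^\lambda P(K),\qquad
a\longmapsto\Bigl[\sum_{b\in\B}f_b(a)\,b\Bigr].
\]
It commutes with base change. For $K\subset\kk$ it sends $a$ to
$\pi_\lambda(g(a)\cdot B^+)$.

\subsection{Symmetric root data}\label{sec:sym}

\begin{prop}\label{prop:sym}
\begin{enumerate}
\item We have
${}^\lambda P^\bullet(K)=\bigsqcup_{v\le w}{}^\lambda P^\bullet_{v,w}(K)$, and
each ${}^\lambda\mr_{\bv_+,\bw}$ is a bijection from $K^d$ onto
${}^\lambda P^\bullet_{v,w}(K)$.
\item The set ${}^\lambda P^\bullet(K)$ is stable under $\fkG(K)$.
\item Let $\mu$ be another regular dominant weight. There is a unique family
of bijections $\theta:{}^\lambda P^\bullet(K)\to{}^\mu P^\bullet(K)$ that
commutes with base change and equals $\pi_\mu\pi_\lambda^{-1}$ when $K$ lies
in a field. It commutes with the action of $\fkG(K)$ and with all the
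Marsh--Rietsch maps.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose a reduced word for each $w$, and abbreviate the resulting maps to
$\mr$. By Theorem~\ref{thm:field} and base change, every point of
${}^\lambda P^\bullet(K)$ has the form $\mr(a)$. Conversely,
$\mr(a)=\ev_a(\mr(t))$ lies in ${}^\lambda P^\bullet(K)$, because $\BK_d$ lies
in a field. By Lemma~\ref{lem:poly}, the map attached to $(v,w)$ takes values
in ${}^\lambda P^\bullet_{v,w}(K)$. This gives the partition and the
surjectivity.

For injectivity, let $L\subset\BK_d$ be the smallest semifield containing the
nonzero polynomials $f_b$. We claim that

\smallskip
(a) $t_1,\dots,t_d\in L$.
\smallskip

Indeed, over the field $\BQ(t_1,\dots,t_d)$, the flag $g(t)\cdot B^+$ lies in
${}^\lambda\CB(L)\cap\CR_{v,w}$. By Theorem~\ref{thm:field} for $L$, it equals
$g(c)\cdot B^+$ for some $c\in L^d$. Lemma~\ref{lem:g}(1) gives $c=t$, which
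proves (a).

Now suppose that $\mr(a)=\mr(a')$ with $a,a'\in K^d$. Since
$f_{\eta_{v\lambda}}=1$, we have $f_b(a)=f_b(a')$ for all $b$. So $\ev_a$ and
$\ev_{a'}$ agree on $L$, and (a) gives $a=a'$.

(2) A generator of $\fkG(K)$ and a point $\mr(a)$ together involve $d+1$
elements of $K$. They therefore come by base change from a generator of
$\fkG(\BK_{d+1})$ and a point of $\pi_\lambda({}^\lambda\CB(\BK_{d+1}))$. The
latter set is stable under $\fkG(\BK_{d+1})$.

(3) For the chosen words, put $\theta({}^\lambda\mr(a))={}^\mu\mr(a)$. By (1)
this is a bijection. It commutes with base change, and it equals
$\pi_\mu\pi_\lambda^{-1}$ when $K$ lies in a field. In that case it commutes
with the action and with the Marsh--Rietsch maps of all reduced words. Lifting
to $\BK_d$ or $\BK_{d+1}$ as above gives the same for every $K$, and also
gives uniqueness.
\end{proof}

\subsection{Symmetrizable root data}
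Now let $A$ be symmetrizable. We recall the standard folding construction; see
\cite[14.1.2]{Lu93}, \cite{He} and \cite[\S2.7]{BH}. There is a symmetric
matrix $\tilde A$, with Weyl group $\tilde W$ and group $\tilde G$, and an
automorphism $\sigma$ of $\tilde A$, with the following properties.

\begin{itemize}
\item The set $I$ is the set of $\sigma$-orbits of vertices of $\tilde A$, and
the vertices in an orbit are pairwise nonadjacent.
\item The assignment $s_i\mapsto\prod_{p\in i}s_p$ identifies $W$ with
$\tilde W^\sigma$. Replacing each letter $i$ of a reduced word by the
\emph{block} of all $p\in i$ gives a reduced word.
\item The assignment $x_i(a)\mapsto\prod_{p\in i}x_p(a)$, and likewise for
$y_i$ and $\alpha_i^\vee$, defines a homomorphism $G\to\tilde G$.
\end{itemize}

Let $\lambda$ be a $\sigma$-fixed regular dominant weight for $\tilde A$. From
now on $\B$, ${}^\lambda P$ and ${}^\lambda P^\bullet$ refer to $\tilde A$. The
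automorphism $\sigma$ permutes $\B$, fixes $\eta$, and conjugates $E_p,F_p$ to
$E_{\sigma(p)},F_{\sigma(p)}$. For $v\le w$ in $W$, we set
\[
\CB(K)={}^\lambda P^\bullet(K)^\sigma,\qquad
\CB_{v,w}(K)={}^\lambda P^\bullet_{v,w}(K)^\sigma .
\]
We let $i^a$ act on ${}^\lambda P(K)$ by $\prod_{p\in i}p^a$, and similarly
for the other generators. As in \S\ref{sec:P}, the homomorphism $G\to\tilde G$
shows that this defines an action of $\fkG(K)$. It commutes with $\sigma$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (2). Since $\sigma(\eta_{u\lambda})=\eta_{\sigma(u)\lambda}$ for
$u\in\tilde W$, the set ${}^\lambda P^\bullet_{v,w}(K)$ can contain a
$\sigma$-fixed point only if $v,w\in W$. So let $v,w\in W$. Let $\bw$ be a
reduced word for $w$ in $W$, and let $\tilde\bw$ be its expansion into blocks.

For $u\in W$ and $p\in i$, we have $us_p<u$ in $\tilde W$ if and only if
$us_i<u$ in $W$, because reduced words expand to reduced words. Multiplying
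$u$ on the right by other reflections of the same block does not affect this
condition, since they fix $\alpha_p$. Hence the rule \eqref{eq:rule} for $v$
in $\tilde\bw$ uses or skips whole blocks, exactly as the rule for $v$ in
$\bw$ uses or skips letters. In particular, $v\le w$ holds in $\tilde W$ if
and only if it holds in $W$. In that case $\ell(w)-\ell(v)$ blocks are
skipped, where $\ell$ is the length in $W$.

Consider the Marsh--Rietsch map of $\tilde\bw$. The factors of $g(t)$ within a
block commute, and $\sigma$ permutes their indices cyclically. So this map
intertwines $\sigma$ with a cyclic permutation of the parameters in each
skipped block. By Proposition~\ref{prop:sym}(1), a point is fixed by $\sigma$
exactly when its parameters are constant on each skipped block. The
restriction to such parameters is, by definition, the Marsh--Rietsch map of
$\bw$. It is thus a bijection $K^{\ell(w)-\ell(v)}\to\CB_{v,w}(K)$. This
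proves (2).

The bijections $\theta$ of Proposition~\ref{prop:sym}(3) preserve parameters.
So they match the sets $\CB_{v,w}(K)$ for different $\lambda$, which proves
(1). The action of $\fkG(K)$ commutes with $\sigma$, so (3) follows from
Proposition~\ref{prop:sym}(2) and (3). Finally, base change preserves
${}^\lambda P^\bullet$ and supports, and it commutes with $\sigma$, $\theta$,
the Marsh--Rietsch maps and the action. This proves (4).
\end{proof}

\begin{remark}
Three objects are described differently in \cite{BH}. The following
comparison is not used in the proof.

The pieces are defined there by requiring the support to contain
$\eta_{v\lambda}$ and $\eta_{w\lambda}$, and to lie both in the Demazure
module of $w$ and in the opposite Demazure module of $v$. This implies our
condition. Conversely, $g(t)\eta$ lies in both modules by
Lemma~\ref{lem:g}(1), and both are spanned by subsets of $\B$ \cite{Ka}. So the
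pieces agree.

The Marsh--Rietsch maps are written there with crystal reflections, and the
maps between different $\lambda$ with tensor products. Both commute with base
change and are given by the group-theoretic formulas when $K$ lies in a field.
By lifting to $\BK_d$, they agree with our $\mr$ and $\theta$.
\end{remark}

\end{document}
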